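\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\Large\textbf{A short proof of the quintic normal form\\ of the Kirchhoff equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent
\emph{Abstract}.
Baldi and Haus proved that, near the origin, the Kirchhoff equation
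\[
\pa_{tt}u-\Big(1+\int_{\T^d}|\nabla u|^2\Big)\Delta u=0
\]
is conjugated by a bounded transformation to a normal form whose cubic terms preserve the Sobolev norms and whose quintic terms do not. We give a short, self-contained proof of this theorem in every dimension, with the same regularity threshold and the same cubic and quintic terms. The two steps of normal form are replaced by one explicit polynomial substitution, determined by three scalar equations.

\medskip\noindent
\emph{Keywords}. Kirchhoff equation, quasilinear normal forms, resonances.

\noindent
\emph{MSC2020}: 35L72, 35Q74, 37K55, 70K45.
\end{small}

\section{Introduction}

This paper concerns small solutions of the Kirchhoff equation
\begin{equation}\label{K}
\pa_{tt}u-\Big(1+\int_{\T^d}|\nabla u|^2\,dx\Big)\Delta u=0,
\qquad x\in\T^d=(\R/2\pi\Z)^d,
\end{equation}
which we write as the Hamiltonian system
\begin{equation}\label{sys}
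\pa_tu=v,\qquad \pa_tv=c^2\Delta u,\qquad
c:=\Big(1+\int_{\T^d}|\nabla u|^2\,dx\Big)^{\frac12}.
\end{equation}
The Cauchy problem is locally well posed in $H^{\frac32}\times H^{\frac12}$ \cite{Dickey,AP}, half a derivative above the energy space, and the local theory gives a lifespan of order $\varepsilon^{-2}$ for data of size $\varepsilon$. Baldi and Haus \cite{BH20} improved this to $\varepsilon^{-4}$ by showing that the resonant cubic terms preserve the Sobolev norms. In \cite{BH21} they computed the resonant quintic terms and found that these do not.

The proof in \cite{BH21} composes five changes of variables, four of them taken from \cite{BH20}. In each of the two steps of normal form, the differential of the transformation is inverted by a Neumann series. The quintic part is expanded into thirteen Fourier sums, which lead to eight families of coefficients. A further cancellation then removes the unbounded operators from the remainder.

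Our purpose is to prove the same theorem without these operations. We use the fact that different spheres of the Fourier space interact only through scalar quantities. After a standard diagonalization, with unknown $f$, we set
\[
w=(1+p)f+r\bar f,
\]
where $p$ and $r$ are Fourier multipliers, constant on each sphere and polynomial in $f,\bar f$. Since the new unknown is given in terms of the old one, there is no differential to invert. The equation for $w$ is the one-line identity \eqref{key}, and its remainder is bounded term by term. Once the spheres are labeled by radii of both signs, all the quintic terms are contained in the two expressions \eqref{FG}.

\subsection{Main result}

\emph{Function space.}
The space average of $u$ is an affine function of time and does not affect $c$, so we work with functions of zero average. As in \cite{BH21}, integrals are normalized so that Parseval's identity holds without constants. The spaces $H^s_0(\T^d,\C)$, abbreviated to $H^s_0$, and $H^s_0(\T^d,\R)$ have the norm $\|h\|_s^2=\sum_{k\ne0}|k|^{2s}|h_k|^2$, and $\Lm:=\sqrt{-\Delta}$. Let
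\[
m:=1\quad\text{if } d=1,\qquad m:=2\quad\text{if } d\ge2,\qquad m_0:=\tfrac12(m+1).
\]
For $s\ge m$, identifying the pair $(w,\bar w)$ with $w$, we put
\begin{align*}
\mathcal B^s_{\rm sym}(\delta)&:=\{w\in H^s_0:\ \|w\|_m\le\delta\},\\
\mathcal B^s(\delta)&:=\big\{(u,v)\in H_0^{s+\frac12}(\T^d,\R)\times H_0^{s-\frac12}(\T^d,\R):\
\|u\|_{m+\frac12}\le\delta,\ \|v\|_{m-\frac12}\le\delta\big\}.
\end{align*}
A \emph{solution} is a continuous curve in $H^m_0$, or in $H_0^{m+\frac12}\times H_0^{m-\frac12}$, whose Fourier coefficients satisfy the equation in question. It is then $C^1$ in the space with one derivative less. The usual complex coordinates are given by
\[
\Phi_0(z):=\sqrt2\,\big(\Lm^{-\frac12}\re z,\ \Lm^{\frac12}\im z\big).
\]

\medskip\noindent
\emph{The resonant terms.}
Let $\Gamma:=\{|k|:k\in\Z^d\setminus\{0\}\}$ and $\Sigma:=\Gamma\cup(-\Gamma)$. Throughout, $\lm\in\Gamma$, while $\al,\bt$ range over $\Sigma$ unless otherwise stated. Let $\Pi_\lm$ be the projection onto the modes $|k|=\lm$; it commutes with complex conjugation. Define
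\[
S_{\pm\lm}(h):=\int|\Pi_\lm h|^2\,dx,\qquad
B_\lm(h):=\int(\Pi_\lm h)^2\,dx,\qquad
B_{-\lm}(h):=\overline{B_\lm(h)},
\]
so that $|B_\al|\le S_\al$ and $\|h\|_s^2=\sum_\lm\lm^{2s}S_\lm(h)$. A complex quantity $a$ depending on $\lm$ is regarded as a \emph{multiplier}: $ah$ means $\sum_\lm a(\lm)\Pi_\lm h$. Thus $\|ah\|_s\le\sup_\lm|a|\,\|h\|_s$ for all $s$. With $S_\al,B_\al$ evaluated at $w$, let
\begin{equation}\label{X3W5}
X_3(w):=-\frac i4\lm^2B_\lm\,\bar w,\qquad
W_5(w):=i\theta_\lm w+i(\sigma_\lm B_\lm+T_\lm)\bar w,
\end{equation}
where
\begin{equation}\label{coeff}
\begin{gathered}
\theta_\lm:=\frac1{32}\sum_{\al\ne\lm}\frac{\al^4|B_\al|^2}{\lm-\al},\qquad
\sigma_\lm:=\frac{\lm^2}{16}\Big(3\sum_\al|\al|S_\al+\sum_{\al\ne\lm}\frac{\al|\al|S_\al}{\al-\lm}\Big),\\
T_\lm:=\frac{3\lm}{32}\sum_{\al+\bt=\lm}|\al\bt|B_\al B_\bt .
\end{gathered}
\end{equation}
Note that $\theta_\lm$ and $\sigma_\lm$ are real.

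\begin{theorem}\label{thm}
There are universal constants $\delta,C>0$ and an injective map $\Phi:\mathcal B^m_{\rm sym}(\delta)\to\mathcal B^m(2\delta)$ with the following properties.

\smallskip\noindent
$(i)$ For all $s\ge m$, $\Phi$ maps $\mathcal B^s_{\rm sym}(\delta)$ into $\mathcal B^s(2\delta)$. Moreover $\Phi=\Phi_0\circ\Phi^{\rm next}$, where $\Phi^{\rm next}$ maps $\mathcal B^s_{\rm sym}(\delta)$ into $\mathcal B^s_{\rm sym}(2\delta)$ and
\begin{equation}\label{close}
\|\Phi^{\rm next}(w)-w\|_s\le C\|w\|_m^2\|w\|_s .
\end{equation}
$(ii)$ A curve $w(t)$ in $\mathcal B^m_{\rm sym}(\delta)$ solves
\begin{equation}\label{NF}
\pa_tw=W(w)=c\,\big(-i\Lm w+X_3(w)\big)+W_5(w)+W_{\ge7}(w)
\end{equation}
if and only if $\Phi(w(t))$ solves \eqref{sys}. Here $c$ is the real number in \eqref{sys}, evaluated at $\Phi(w)$, and for all $s\ge0$
\begin{equation}\label{bounds}
\|W_5(w)\|_s\le C\|w\|_{m_0}^4\|w\|_s,\qquad
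\|W_{\ge7}(w)\|_s\le C\|w\|_m^6\|w\|_s .
\end{equation}
$(iii)$ The linear and cubic terms, with their factor $c$, give no contribution to the energy estimates. For every $s\ge0$, the solutions of \eqref{NF} that are continuous in $H^s_0$ satisfy
\[
\pa_t\|w\|_s^2=Z_6(w)+Z_{\ge8}(w),\qquad |Z_{\ge8}(w)|\le C\|w\|_m^6\|w\|_s^2,
\]
where $Z_6$, the contribution of $W_5$, is
\begin{equation}\label{Z6}
Z_6(w)=-\frac3{16}\sum_{\substack{\al,\bt,\lm\in\Gamma\\ \al+\bt=\lm}}
\al\bt\lm\,\big(\lm^{2s}-\al^{2s}-\bt^{2s}\big)\im\big(B_\al B_\bt\overline{B_\lm}\big).
\end{equation}
The polynomial $Z_6$ vanishes identically if and only if $s=\frac12$.
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{BH21}, together with the estimates and formulas it refers to. In the notation of that paper, $m$, $\Phi_0$, $X_3$ and $c$ correspond to $m_1$, $\Phi^{(1)}\circ\Phi^{(2)}$, $X_3^+$ and $1+\mathcal P$. Separating the signs of $\al,\bt$ in \eqref{coeff} gives exactly the four sums that form $W_5$ in \cite[Section 5]{BH21}: $\theta_\lm$ gives the first, $\sigma_\lm$ the third, and $T_\lm$ the other two. Our $\Phi$ and $W_{\ge7}$ satisfy the same estimates as those of \cite{BH21}, but need not coincide with them. As in \cite{BH21}, the factor $c=1+O(\|w\|_m^2)$ is left unexpanded. Expanding it would not affect $(iii)$, since all real multiples of $-i\Lm w$ and of $X_3$ give zero contribution.
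\end{remark}

\subsection{Related literature}

Equation \eqref{K} goes back to Kirchhoff \cite{Kirchhoff}, and its Cauchy problem to Bernstein \cite{Bernstein}. The normal form of \cite{BH20,BH21} follows the approach of Delort \cite{Delort} to quasilinear equations. It is the basis of the lifespan $\varepsilon^{-6}$ for nonresonant data in \cite{BH22}, and of the construction of solutions with chaotic Sobolev norms in \cite{BGGH}. Martinez \cite{Martinez} obtained the lifespan $\varepsilon^{-4}$ by modified energies. Haus and Marrocco \cite{HM} applied the two-step scheme of \cite{BH20,BH21} to the Kirchhoff--Pohozaev equation, whose quintic terms do preserve the Sobolev norms; see also \cite{BHMP}. Liu and Xiang \cite{LX} constructed normal forms of every order for \eqref{K} on an interval, where the linear frequencies are integers.

Several ingredients of our proof come from these works. The transformation in Section \ref{sec:diag} is the classical Liouville--Green normalization, and it is the diagonalizing map of \cite{BH20} written in other terms. The change of time is mentioned in \cite{BH20} and used in \cite{LX}. The quantities $S_\lm,B_\lm$ appear at the end of \cite{BH21}, where they describe the normal form already obtained. In one dimension, \cite{LX} expands vector fields in the analogous quadratic variables. Lemma \ref{lem:div} is a variant of the integrality arguments of \cite{BH20,BH21}. Defining the new unknown as an explicit correction of the old one is the method of Shatah \cite{Shatah}. What we add is the reduction of both steps of normal form to the identity \eqref{key}, and the calculation that follows from it. No result of these papers is used in the proof.

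\section{Diagonalization of the highest order}\label{sec:diag}

We pass to the complex coordinate adapted to the instantaneous frequency $c\Lm$, namely
\begin{equation}\label{f}
f=\Psi(u,v):=\frac1{\sqrt2}\Big((c\Lm)^{\frac12}u+i(c\Lm)^{-\frac12}v\Big).
\end{equation}
From now on $S_\al,B_\al$ are evaluated at $f$, unless another argument is shown. Define the real quantities
\begin{equation}\label{Qb}
Q:=\|\re f\|_{\frac12}^2=\frac14\sum_\al|\al|(S_\al+B_\al),\qquad
b:=\int(\Lm\re f)(\Lm\im f)\,dx=\frac1{4i}\sum_\al\al|\al|B_\al .
\end{equation}

\begin{lemma}\label{lem:diag}
For $s\ge\frac12$, $\Psi$ is a homeomorphism of $H_0^{s+\frac12}(\T^d,\R)\times H_0^{s-\frac12}(\T^d,\R)$ onto $H^s_0$, with
\begin{equation}\label{Psiinv}
\Psi^{-1}(f)=\Phi_0\big(c^{-\frac12}\re f+ic^{\frac12}\im f\big),\qquad c^3-c=2Q,\quad c\ge1 .
\end{equation}
A curve $(u,v)$ solves \eqref{sys} if and only if $f=\Psi(u,v)$ solves
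\begin{equation}\label{feq}
\pa_tf=c\,(-i\Lm f+\gamma\bar f),\qquad \gamma:=c^{-3}b .
\end{equation}
\end{lemma}

\begin{proof}
For any $c>0$, \eqref{f} is equivalent to the first formula in \eqref{Psiinv}, and gives $\|u\|_1^2=2Q/c$. Hence $c^2=1+\|u\|_1^2$ is equivalent to $c^3-c=2Q$. This equation has exactly one positive root $c\ge1$, which depends smoothly on $Q\ge0$. This proves the first assertion.

Whenever $c$ is $C^1$ in time, differentiation of \eqref{f} shows that \eqref{sys} is equivalent to
\[
\pa_tf=-ic\Lm f+\frac{\pa_tc}{2c}\,\bar f .
\]
It is therefore enough to check that $\pa_tc=2b/c$ along the solutions of both equations. For \eqref{sys}, one has $c\,\pa_tc=\int\Lm^{\frac32}u\,\Lm^{\frac12}v\,dx=2b$. For \eqref{feq}, one has $\pa_tQ=2c(b+\gamma Q)=c^2\gamma(3c^2-1)$, and differentiating $c^3-c=2Q$ gives $\pa_tc=2c^2\gamma=2b/c$.
\end{proof}

We denote by a prime the derivative with respect to the time $\tau$ defined by $d\tau=c\,dt$. We write $O_n$ for any multiplier, depending on $f$, that is bounded by $C\|f\|_m^n$ for all $\lm$ and all $\|f\|_m\le1$. Scalars are included as multipliers independent of $\lm$. Since $Q,b=O_2$ and $c=1+Q+O_4$, we have
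\begin{equation}\label{tau}
f'=-i\Lm f+\gamma\bar f,\qquad \gamma=b-3Qb+O_6 .
\end{equation}

\section{Spheres in Fourier space}\label{sec:spheres}

Since $\gamma$ is real, \eqref{tau} gives, for both signs of $\al$,
\[
S_\al'=\gamma(B_\al+B_{-\al}),\qquad B_\al'=-2i\al B_\al+2\gamma S_\al .
\]
On polynomials in these variables the prime thus acts as $L+\gamma M$, where $L$ and $M$ are the derivations defined by
\[
LS_\al=0,\qquad LB_\al=-2i\al B_\al,\qquad MS_\al=B_\al+B_{-\al},\qquad MB_\al=2S_\al .
\]

We consider series in the monomials $U_\al$ (degree $2$), or in the monomials $U_\al V_\bt$ (degree $4$), where each of the letters $U,V$ stands for $S$ or $B$. The coefficients may depend on $\lm$. We call a series \emph{admissible} if its coefficients are bounded, uniformly in $\lm$, by $C|\al|^{2m}$ in degree $2$, or by $C|\al\bt|^{2m}$ in degree $4$. The operators $L,M$ act on series term by term. Below, $\mu$ is either $0$ or $\lm$.

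\begin{lemma}\label{lem:adm}
Let $a$ be an admissible series of degree $n$. Then $Ma$ is admissible, and
\begin{equation}\label{lip}
\sup_\lm|a(f)-a(\tilde f)|\le C\rho^{n-1}\|f-\tilde f\|_m
\qquad\text{for } \|f\|_m,\|\tilde f\|_m\le\rho .
\end{equation}
In particular $a=O_n$. If $(L+2i\mu)a$ is also admissible, then for each $\lm$ one has $a'=La+\gamma Ma$ along the solutions of \eqref{tau}.
\end{lemma}

\begin{proof}
The operator $M$ replaces a factor of index $\al$ by factors of index $\pm\al$, so it preserves admissibility. By the Cauchy--Schwarz inequality,
\[
\sum_\al|\al|^{2m}|U_\al(f)|\le2\rho^2,\qquad
\sum_\al|\al|^{2m}|U_\al(f)-U_\al(\tilde f)|\le4\rho\|f-\tilde f\|_m ,
\]
which gives \eqref{lip}. The series $\sum_\al|\al|^{2m}S_\al$ converges uniformly on compact subsets of $H^m_0$. For fixed $\lm$, the same is then true of $a$, $Ma$ and $La=(L+2i\mu)a-2i\mu a$, so $a$ can be differentiated term by term.
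\end{proof}

\noindent
\emph{Homological equation.}
The \emph{frequency} $\omega$ of a monomial is the sum of the indices of its $B$ factors, so that $L$ multiplies the monomial by $-2i\omega$. Let $[a]_\mu$ be the part of the series $a$ with frequency $\omega=\mu$. Let $K_\mu a$ be the series obtained by deleting that part and dividing each remaining term by $2i(\omega-\mu)$. Then
\begin{equation}\label{hom}
(L+2i\mu)K_\mu a+a=[a]_\mu .
\end{equation}
The divisors $\omega-\mu$ are estimated as follows.

\begin{lemma}\label{lem:div}
Let $\kappa:=m-1$ and $\al,\bt,\nu\in\Sigma$. Whenever the denominators are nonzero,
\begin{equation}\label{div}
\frac1{|\al-\nu|}\le3|\al|^\kappa,\qquad
\frac1{|\al+\bt-\nu|}\le30|\al\bt|^{2\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
For $d=1$ the denominators are integers. Let $d\ge2$, so that $\kappa=1$. If $x\ne0$ and $y\ne x$ are real numbers whose squares are integers, then
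\begin{equation}\label{xy}
|x-y|^{-1}\le3|x| .
\end{equation}
Indeed $|x|\ge1$, so we may assume $|x-y|<1$. Then $0<|x+y|\le3|x|$, and $x^2-y^2$ is a nonzero integer, whence \eqref{xy}. This proves the first bound.

For the second, we may assume $0<|\al+\bt-\nu|<1$. Then $0<|\al+\bt+\nu|\le2|\al+\bt|+1\le5|\al\bt|$. Moreover
\[
(\al+\bt-\nu)(\al+\bt+\nu)=x-y,\qquad x:=2\al\bt,\quad y:=\nu^2-\al^2-\bt^2,
\]
and \eqref{xy} gives $|\al+\bt-\nu|^{-1}\le5|\al\bt|\cdot6|\al\bt|$.
\end{proof}

\section{Normal form}\label{sec:NF}

We look for a new unknown of the form
\begin{equation}\label{N}
w=N(f):=(1+p)f+r\bar f,\qquad r=g+q,
\end{equation}
where $g$ is a series of degree $2$ and $p,q$ are series of degree $4$. On the sphere of radius $\lm$, \eqref{tau} reads $f'=-i\lm f+\gamma\bar f$ and $\bar f'=i\lm\bar f+\gamma f$. The Leibniz rule then gives
\begin{equation}\label{key}
w'+i\Lm w=(p'+\gamma r)f+(r'+2i\lm r+\gamma+\gamma p)\bar f=:Y(f).
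\end{equation}
In the definition of $Y$ the primes stand for $L+\gamma M$.

To remove the nonresonant cubic terms, we take
\begin{equation}\label{g}
g:=K_\lm b=-\frac18\sum_{\al\ne\lm}\frac{\al|\al|}{\al-\lm}B_\al,
\qquad\text{so that}\qquad
(L+2i\lm)g+b=b_\lm:=-\frac i4\lm^2B_\lm .
\end{equation}
The quintic terms will turn out to be $Ff+G\bar f$, where
\begin{equation}\label{FG}
F:=bg-b_\lm\bar g,\qquad G:=(Mg-3Q)b+\frac i2\lm^2S_\lm g .
\end{equation}
Accordingly, we take
\begin{equation}\label{pq}
p:=K_0F,\qquad q:=K_\lm G .
\end{equation}

\begin{lemma}\label{lem:coef}
The series $b,g,F,G,p,q$ are admissible, and the coefficients of $F,G$ are $O(|\al\bt|^{2m_0})$.
\end{lemma}

\begin{proof}
The coefficients of $b$, $Q$, $b_\lm$ and $\lm^2S_\lm$ are $O(\al^2)$; the last two series have a single term, with $\al=\lm$. By \eqref{div}, the coefficients of $g$, $\bar g$ and $Mg$ are $O(|\al|^{2+\kappa})$. Hence those of $F,G$ are $O(|\al\bt|^{2+\kappa})$, and $2+\kappa=2m_0\le2m$.

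The monomials of $F$ are $B_\al B_\bt$, with divisor $\al+\bt$. Those of $G$ are $S_\al B_\bt$, with divisor $\bt-\lm$, apart from the monomials $B_\al B_\bt$ coming from $Qb$. Except for these last ones, the first bound in \eqref{div} applies, and the division costs a factor $|\al\bt|^\kappa$. The monomials $B_\al B_\bt$ of $Qb$ have coefficients $O(|\al\bt|^2)$, and the second bound in \eqref{div} costs a factor $|\al\bt|^{2\kappa}$. In both cases the total exponent is $2+2\kappa=2m$.
\end{proof}

By \eqref{hom}, the series $Lp$, $(L+2i\lm)g$ and $(L+2i\lm)q$ are admissible too. So Lemma \ref{lem:adm} justifies \eqref{key} for every solution of \eqref{tau}. It also shows that $Y:H^m_0\to H^m_0$ is Lipschitz on bounded sets, because the multipliers in \eqref{key} are sums of products of $\gamma$ and admissible series.

\medskip\noindent
\emph{Quintic terms.}
We write $\equiv$ for equality up to terms $O_6f+O_6\bar f$.

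\begin{lemma}\label{lem:main}
For $w=N(f)$ one has $cY(f)\equiv cX_3(w)+W_5(w)$. Moreover $W_5(f)=[F]_0f+[G]_\lm\bar f$.
\end{lemma}

\begin{proof}
We have $\gamma,g,Mg=O_2$ and $p,q,Mp,Mq=O_4$. Inserting \eqref{tau} and \eqref{g} in \eqref{key} gives
\[
Y(f)\equiv(Lp+bg)f+\big(b_\lm+(L+2i\lm)q+(Mg-3Q)b\big)\bar f .
\]
On the other hand, \eqref{N} gives $\bar w=\bar f+\bar gf+O_4f+O_4\bar f$ and
\[
B_\lm(w)=(1+p)^2B_\lm+2(1+p)rS_\lm+r^2\overline{B_\lm}=B_\lm+2gS_\lm+O_4S_\lm .
\]
Since $\lm^2S_\lm=O_2$, it follows that
\[
X_3(w)\equiv b_\lm\bar gf+\Big(b_\lm-\frac i2\lm^2S_\lm g\Big)\bar f .
\]
Subtracting, and using \eqref{FG}, \eqref{pq} and \eqref{hom}, we obtain
\begin{equation}\label{almost}
Y(f)-X_3(w)\equiv(Lp+F)f+\big((L+2i\lm)q+G\big)\bar f=[F]_0f+[G]_\lm\bar f .
\end{equation}

We now compute the resonant parts. The frequency $\lm$ is absent from $g$. Hence $b_\lm\bar g$ does not contribute to $[F]_0$, and $S_\lm g$ does not contribute to $[G]_\lm$. Pairing $B_\al$ in $g$ with $B_{-\al}$ in $b$, we find
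\[
[F]_0=[bg]_0=\frac1{32i}\sum_{\al\ne\lm}\frac{\al^4|B_\al|^2}{\al-\lm}=i\theta_\lm .
\]
Next, $Mg=-\frac14\sum_{\al\ne\lm}\frac{\al|\al|}{\al-\lm}S_\al$ has frequency zero. So by \eqref{Qb}
\[
[G]_\lm=\Big(Mg-\frac34\sum_\al|\al|S_\al\Big)b_\lm
+\frac{3i}{16}\sum_{\al+\bt=\lm}\bt\,|\al\bt|B_\al B_\bt
=i\sigma_\lm B_\lm+iT_\lm ,
\]
where the symmetry $\al\leftrightarrow\bt$ allows us to replace the factor $\bt$ by $\lm/2$. Thus the right-hand side of \eqref{almost} is $W_5(f)$.

Finally, $c=1+O_2$ and $w=f+O_2f+O_2\bar f$. By \eqref{lip}, the multipliers $[F]_0,[G]_\lm$ change by $O_6$ when they are evaluated at $w$ instead of $f$. Hence $cW_5(f)\equiv W_5(w)$, and it remains to multiply \eqref{almost} by $c$.
\end{proof}

\noindent
\emph{The transformation.}
By \eqref{lip}, the map $N-\mathrm{Id}$, which vanishes at $0$, has Lipschitz constant at most $C\rho^2$ on the ball $\|f\|_m\le\rho\le1$. For small $\delta$ and $\|w\|_m\le2\delta$, the map $f\mapsto w-(N(f)-f)$ is therefore a $\frac12$-contraction of the ball $\|f\|_m\le4\delta$. Its fixed point $f=N^{-1}(w)$ is a Lipschitz function of $w$ in $H^m_0$. On each sphere, for small $\delta$, \eqref{N} gives
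\[
\|\Pi_\lm(w-f)\|_0\le C\|f\|_m^2\|\Pi_\lm f\|_0\le\tfrac12\|\Pi_\lm f\|_0 .
\]
Consequently, for all $\lm$ and all $s\ge0$,
\begin{equation}\label{shell}
\|\Pi_\lm f\|_0\le2\|\Pi_\lm w\|_0,\qquad \|f\|_s\le2\|w\|_s,\qquad
\|f-w\|_s\le C\|w\|_m^2\|w\|_s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm}, $(i)$ and $(ii)$]
With $f=N^{-1}(w)$ and $c=c(f)$ as in \eqref{Psiinv}, define
\[
\Phi(w):=\Psi^{-1}(f),\qquad
\Phi^{\rm next}(w):=c^{-\frac12}\re f+ic^{\frac12}\im f,\qquad
W(w):=c\,\big(-i\Lm w+Y(f)\big).
\]
Then $\Phi$ is injective and $\Phi=\Phi_0\circ\Phi^{\rm next}$. Estimate \eqref{close} follows from \eqref{shell} and $c=1+O_2$. For small $\delta$ it gives $\|\Phi^{\rm next}(w)\|_s\le\sqrt2\,\|w\|_s$. Hence $(u,v)=\Phi(w)$ satisfies $\|u\|_{s+\frac12},\|v\|_{s-\frac12}\le2\|w\|_s$, which proves $(i)$.

By Lemma \ref{lem:main}, $W$ has the form \eqref{NF} with $W_{\ge7}(w)=O_6f+O_6\bar f$. By \eqref{shell},
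\begin{equation}\label{rem}
\|\Pi_\lm W_{\ge7}(w)\|_0\le C\|w\|_m^6\|\Pi_\lm w\|_0 .
\end{equation}
This gives the second bound in \eqref{bounds}. The first follows from the bound on the coefficients of $F,G$ in Lemma \ref{lem:coef}.

If $\Phi(w(t))$ solves \eqref{sys}, then $w$ solves \eqref{NF}, by Lemma \ref{lem:diag} and \eqref{key}. For the converse, note that in the time $\tau$ both \eqref{feq} and \eqref{NF} are perturbations of $h'=-i\Lm h$ by locally Lipschitz maps with values in $H^m_0$. Picard iteration in Duhamel's formula gives local existence and uniqueness for both, and the change of time preserves these properties. Now let $w$ solve \eqref{NF}, fix $t_0$, and let $f$ solve \eqref{feq} with $f(t_0)=N^{-1}(w(t_0))$. Near $t_0$, the curve $N(f)$ solves \eqref{NF}, so it equals $w$. Therefore $\Phi(w)=\Psi^{-1}(f)$ solves \eqref{sys} near $t_0$, and $t_0$ is arbitrary.
\end{proof}

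\noindent
\emph{Energy estimate.}
In what follows $S_\al,B_\al$ are evaluated at $w$.

\begin{proof}[Proof of Theorem \ref{thm}, $(iii)$]
If $a,e$ are multipliers, a term $aw+e\bar w$ in the vector field contributes
\[
2S_\lm\re a+2\re\big(e\overline{B_\lm}\big)
\]
to $\pa_tS_\lm$. This is zero when $a\in i\R$ and $e\in i\R B_\lm$. That is the case for all real multiples of $-i\Lm w$ and $X_3$, and for the terms of $W_5$ containing $\theta_\lm$ and $\sigma_\lm$. Only $T_\lm$ and the remainder are left, and \eqref{rem} gives
\begin{equation}\label{dS}
\pa_tS_\lm=-\frac3{16}\sum_{\al+\bt=\lm}|\al\bt|\lm\,\im\big(B_\al B_\bt\overline{B_\lm}\big)
+O\big(\|w\|_m^6S_\lm\big).
\end{equation}
Since $\lm\le2|\al\bt|$, the sum of the absolute values of the terms in this series is at most $C\|w\|_1^4S_\lm$. We may therefore multiply \eqref{dS} by $\lm^{2s}$, sum over $\lm$ and rearrange.

The terms with $\al,\bt>0$ give the part of \eqref{Z6} containing $\lm^{2s}$. If $\bt<0$, then $\lm+|\bt|=\al$ and
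\[
\im\big(B_\al B_\bt\overline{B_\lm}\big)=-\im\big(B_\lm B_{|\bt|}\overline{B_\al}\big).
\]
Renaming $(\lm,|\bt|,\al)$ as $(\al,\bt,\lm)$ gives the part containing $-\al^{2s}$. In the same way, the terms with $\al<0$ give the part containing $-\bt^{2s}$. This proves \eqref{Z6} and the bound on $Z_{\ge8}$.

For $s=\frac12$ every term of \eqref{Z6} is zero. For the other values of $s$, take $w=\varepsilon(\cos x_1+e^{i\pi/4}\cos2x_1)$. Then $B_1=\varepsilon^2/2$, $B_2=i\varepsilon^2/2$, and $B_\lm=0$ for all other $\lm$. Hence
\[
Z_6(w)=\frac3{64}(4^s-2)\,\varepsilon^6,
\]
which is nonzero for $s\ne\frac12$ and $\varepsilon\neq0$.
\end{proof}

\begin{remark}
The term $T_\lm$, which is the only one that changes the Sobolev norms at this order, comes entirely from $-3Qb$ in \eqref{tau}, that is, from the dependence of $\gamma/b$ on the solution. For a general speed $c=c(y)$, with $y=\|u\|_1^2$, differentiating \eqref{f} gives $\gamma=-2b\,\frac{d}{dy}(1/c)$. So $\gamma/b$ is constant exactly when $1/c$ is affine, which is the case of the Kirchhoff--Pohozaev equation. This agrees with the cancellation found in \cite{HM}.
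\end{remark}

\end{document}
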